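# A short proof of the moderate deviations theorem for streaming codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Tan and Khisti proved that, over an output symmetric channel at rate $C-n^{-t}$ with $0<t<1/3$, a decoding delay of $T$ blocks multiplies the moderate deviations constant by exactly $T$. We give a short, self-contained proof of both directions. For the converse, we condition each block on having low information density and apply Fano's inequality. The change of measure is then a pointwise inequality, so neither typical sets nor error exponents are needed. The proof covers all $t<1/2$. Two further paragraphs remove the symmetry assumption and the upper bound on the number of messages.

## 1. Introduction

### The theorem

Let $W$ be a discrete memoryless channel with finite alphabets $\mathcal X,\mathcal Y$, capacity $C$ and dispersion $\nu$. Fix a delay $T\ge1$.

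A *streaming code* carries independent messages $G_1,\dots,G_S$, each uniform on $[M]=\{1,\dots,M\}$, in $N=S+T-1$ blocks of length $n$. The input $X_j\in\mathcal X^n$ in block $j$ is a function of $G^{\min(j,S)}$, and the output is $Y_j\in\mathcal Y^n$. The decoder estimates $G_k$ by $\psi_k(Y^{k+T-1})$, with error probability $\varepsilon_k$. Here $Y_j^m=(Y_j,\dots,Y_m)$ and $Y^m=Y_1^m$, and similarly for $G$. Let $\varepsilon^*=\varepsilon^*(n,M,T,S)$ be the minimum of $\max_k\varepsilon_k$ over all codes.

Let $M$ and $S$ depend on $n$, and write $\log M=n(C-\rho)$. We assume that $\rho>0$ and that, as $n\to\infty$,

$$
\rho\to0,\qquad \frac{n\rho^2}{\log n}\to\infty,\qquad S\rho\to\infty. \tag{1}
$$

**Theorem 1.** *Let $W$ be output symmetric with $\nu>0$. If (1) holds and $\log S=o(n\rho^2)$, then*

$$
\lim_{n\to\infty}\frac{-\log\varepsilon^*}{n\rho^2}=\frac{T}{2\nu}. \tag{2}
$$

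The main theorem of Lee, Tan and Khisti [1, Theorem 1] is the case $\rho=n^{-t}$ with $0<t<1/3$. Our hypotheses on $S$ are then exactly theirs: $S=\omega(n^t)$ and $S=\exp\{o(n^{1-2t})\}$.

Logarithms are natural. The paper [1] declares base 2, but its constant $T/(2\nu)$ is the one for $\ln\varepsilon^*$. The ratio $\rho^2/\nu$ does not depend on the unit, and using $\log_2\varepsilon^*$ multiplies (2) by $\log_2e$.

### Previous work

For block codes, the constant $1/(2\nu)$ is due to Altuğ and Wagner [3] and to Polyanskiy and Verdú [4]. Lee, Tan and Khisti proved streaming achievability in [2], with the error averaged over messages, and proved the matching converse in [1]. I know of no other proof of their theorem.

Their converse refines the fixed-rate argument of Pinsker [5] and Sahai [6]. At fixed rates, Palaiyanur and Sahai [7] treated asymmetric channels by grouping channel uses into blocks. For block-fading channels, Khisti and Draper [8] obtained an exact factor $T$ in the diversity–multiplexing tradeoff. Their converse uses "outage amplification", in which a fading outage is imposed on every block.

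### What is new

The new ingredient is Proposition 3, a finite-blocklength converse valid for every discrete memoryless channel. It combines the feedforward decoder of [5, 6] with the outage idea of [8]. Our channel has no fading state, so we define outage by the information density, as in the block converse of Verdú and Han [9]. Conditioning on this event gives a test channel that is immediate to analyse.

| Step | In [1] | Here |
|---|---|---|
| Test channel | Optimizer of the Haroutunian exponent | $W^n$ conditioned on outage |
| Error on the test channel | Truncated stream, bitwise error sequence, inverse binary entropy, counting corollary | Fano's inequality |
| Return to $W$ | Typical-set, continuity and change-of-measure lemmas, requiring $t<1/3$ | The inequality $V\le W^n/p$ |
| The constant | Quoted equality of the Haroutunian and sphere-packing exponents, and quoted expansion of the latter | A tail bound for independent sums, proved below |
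| Achievability | Sequential threshold decoder, with the analysis quoted from [2] | Maximum likelihood and one geometric series |

The achievability argument and the tail bound use classical techniques, and are included to make the proof complete. Sections 2–4 contain the whole proof of Theorem 1. Section 5, which that proof does not use, gives the following extension. Removing the symmetry assumption was left open in [1].

**Theorem 2.** *For every discrete memoryless channel with $\nu>0$, assumption (1) alone implies (2).*

### Standard facts

Besides basic entropy identities and Fano's inequality, we use only the characterization of capacity [10, Theorem 4.5.1 and its corollaries]. An input law $P$ achieves capacity if and only if, for some $c$, we have $D(W(\cdot|x)\|PW)\le c$ for all $x$, with equality on the support of $P$. In that case $c=C$. All such $P$ have the same output law $q=PW$.

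Put

$$
i(x,y)=\log\frac{W(y|x)}{q(y)},\qquad 
v(P)=\sum_xP(x)\operatorname{Var}_{Y\sim W(\cdot|x)}i(x,Y).
$$

Note that $i(x,y)$ is finite whenever $W(y|x)>0$. The dispersion $\nu$ is by definition the minimum of $v(P)$ over capacity-achieving $P$. Fix a minimizer $P^*$. Under $P^*\times W$, the variable $i(X,Y)$ has conditional mean $C$ given $X$, so it has mean $C$ and variance $\nu$. Also $\nu>0$ implies $C>0$.

## 2. A converse bound

Given a probability law $Q$ on $\mathcal Y^n$ and a real number $\gamma$, define the *outage set* of $\mathbf x\in\mathcal X^n$ and the least outage probability by

$$
B_{\mathbf x}=\{\mathbf y: W^n(\mathbf y|\mathbf x)\le e^\gamma Q(\mathbf y)\},\qquad 
p=\min_{\mathbf x}W^n(B_{\mathbf x}|\mathbf x).
$$

**Proposition 3.** *If $p>0$, then*

$$
\varepsilon^*\log M\ \ge\ p^T\left[\log M-\frac NS\Big(\gamma+\log\frac1p\Big)-\log2\right]. \tag{3}
$$

*Proof.* Take a code attaining $\varepsilon^*$.

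**Step 1: freeze the past.** Given $G^{k-1}$, the first $k-1$ inputs are fixed, so $Y^{k-1}$ is independent of $(G_k,Y_k^{k+T-1})$. The conditional error probability of $\psi_k$ is therefore an average of the error probabilities obtained by fixing its first $k-1$ arguments. For each value of $G^{k-1}$, fix them at a best value. This gives an estimate $\tilde G_k$ that is a function of $(G^{k-1},Y_k^{k+T-1})$ and satisfies

$$
\Pr(\tilde G_k\ne G_k)\le\varepsilon^*.
$$

**Step 2: condition every block on outage.** Let $V(\cdot|\mathbf x)$ be $W^n(\cdot|\mathbf x)$ conditioned on $B_{\mathbf x}$. For all $\mathbf x,\mathbf y$,

$$
V(\mathbf y|\mathbf x)\le \frac{W^n(\mathbf y|\mathbf x)}p,\qquad 
V(\mathbf y|\mathbf x)\le \frac{e^\gamma Q(\mathbf y)}p. \tag{4}
$$

Run the same encoder and estimates over $V$, used independently in each block, and mark the resulting quantities with a prime. The event $\{\tilde G_k\ne G_k\}$ depends only on the messages and on $T$ output blocks. Hence the first inequality in (4) gives

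$$
{\Pr}'(\tilde G_k\ne G_k)\le p^{-T}\varepsilon^*.
$$

The second gives

$$
I'(G^S;Y^N)=\mathbb E'\sum_{j=1}^N\log\frac{V(Y_j|X_j)}{Q(Y_j)}-D(P'_{Y^N}\|Q^N)\le N\Big(\gamma+\log\frac1p\Big).
$$

**Step 3: apply Fano's inequality.** Since $\tilde G_k$ is a function of $(G^{k-1},Y^N)$,

$$
S\log M-I'(G^S;Y^N)=\sum_{k=1}^SH'(G_k\mid G^{k-1},Y^N)\le S\big(\log2+p^{-T}\varepsilon^*\log M\big).
$$

Combining the last two displays gives (3). ∎

## 3. An achievability bound

We use a random tree code, as in [2]. We analyse maximum likelihood decoding by Markov's inequality and Gallager's device $\min(1,u)\le u^s$ [10, §5.6].

**Proposition 4.** *Let $s\in[0,1]$ and $a=M^s\big(\mathbb E\,e^{-s\,i(X,Y)}\big)^n$, where $(X,Y)\sim P^*\times W$. If $a<1$, then*

$$
\varepsilon^*\le\frac{S\,a^T}{1-a}. \tag{5}
$$

*Proof.* Label each node $g^m\in[M]^m$, $1\le m\le N$, of the $M$-ary tree with an independent word of law $(P^*)^n$. Put $G_j=1$ for $j>S$. In block $m$, send the label of $G^m$. At time $m=k+T-1$, the decoder finds a path of length $m$ with maximum likelihood and outputs its $k$th entry.

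For $T\le\ell\le N$ and $1\le j\le N-\ell+1$, let $F_{j,\ell}$ be the following event: some path that first differs from the true path at entry $j$ is at least as likely as the true path on blocks $j,\dots,j+\ell-1$.

If $G_k$ is decoded wrongly, the chosen path first differs from the true one at some $j\le k$. Cancelling their common likelihood factors, which are almost surely positive, shows that $F_{j,k+T-j}$ occurs.

To bound $\Pr(F_{j,\ell})$, condition on the messages, the labels of the true path and the outputs. There are at most $M^\ell$ rival paths. The labels of each rival on these $\ell$ blocks are still independent with law $(P^*)^n$, so its likelihood there has mean $\prod_r q^n(Y_r)$. By Markov's inequality, the probability that it reaches the true likelihood is at most

$$
\prod_{r=j}^{j+\ell-1}\frac{q^n(Y_r)}{W^n(Y_r|X_r)}=:e^{-J}.
$$

Unconditionally, $J$ is a sum of $n\ell$ independent copies of $i(X,Y)$. Thus

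$$
\Pr(F_{j,\ell})\le\mathbb E\min(1,M^\ell e^{-J})\le\mathbb E\big[(M^\ell e^{-J})^s\big]=a^\ell. \tag{6}
$$

The mean of $\sum_k\varepsilon_k$ over the labels is therefore at most $S\sum_{\ell\ge T}a^\ell$. Some labelling does at least this well. ∎

## 4. Proof of Theorem 1

We need the classical moderate deviations lower bound for independent sums (see [11, Theorem 3.7.1] for the i.i.d. case). Here is the standard proof by Cramér's tilting.

**Lemma 5.** *Fix $b,v_0>0$, and let $\delta=\delta_n>0$ satisfy $\delta\to0$ and $n\delta^2\to\infty$. Let $Z$ be a sum of $n$ independent centred variables, each at most $b$ in absolute value, with $v:=\operatorname{Var}(Z)/n\ge v_0$. Then, uniformly over such $Z$,*

$$
\Pr(Z\le-n\delta)\ge\exp\Big\{-(1+o(1))\frac{n\delta^2}{2v}\Big\}.
$$

*Proof.* Let $\Lambda(s)=\log\mathbb Ee^{-sZ}$. Under the tilted law with density $e^{-sZ-\Lambda(s)}$, the summands remain independent and bounded by $b$. Under this law $-Z$ has mean $\Lambda'(s)$, variance $\Lambda''(s)\le nb^2$, and third central moment $\Lambda'''(s)$, with $|\Lambda'''(s)|\le 8nb^3$.

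Fix $\eta>0$ and take $s=(1+\eta)\delta/v$. Taylor's theorem gives

$$
\Lambda(s)=\tfrac12nvs^2+O(n\delta^3),\qquad \Lambda'(s)=(1+\eta)n\delta+O(n\delta^2).
$$

By Chebyshev's inequality, the event $A=\{n\delta\le-Z\le(1+2\eta)n\delta\}$ has tilted probability $1-O(1/(n\delta^2))$, which is at least $1/2$ for large $n$. Undoing the tilt,

$$
\Pr(A)\ge\tfrac12e^{\Lambda(s)-(1+2\eta)sn\delta}
=\tfrac12\exp\Big\{-(1+\eta)(1+3\eta)\frac{n\delta^2}{2v}+O(n\delta^3)\Big\}.
$$

The implied constants depend only on $b,v_0,\eta$. Since $v\le b^2$ and $\eta$ is arbitrary, the lemma follows. ∎

**Achievability.** Take $s=\rho/\nu$ in Proposition 4. Since $\log\mathbb Ee^{-s\,i(X,Y)}=-sC+\nu s^2/2+O(s^3)$,

$$
\log a=-\frac{n\rho^2}{2\nu}+O(n\rho^3). \tag{7}
$$

In particular $a\to0$. As $\log S=o(n\rho^2)$, inequality (5) gives $-\log\varepsilon^*\ge(1-o(1))\,Tn\rho^2/(2\nu)$.

**Converse.** Output symmetry means that $\mathcal Y$ splits into parts such that, in each part's submatrix of $W$, the rows are permutations of one another and so are the columns. The output law $q_0$ of the uniform input is then constant on each part. Hence the law of $\log(W(Y|x)/q_0(Y))$ under $W(\cdot|x)$ does not depend on $x$. By the characterization of capacity, $q_0=q$, and this common law has mean $C$ and variance $\nu$.

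Fix $\lambda>1$ and put

$$
\delta=\lambda\rho,\qquad \gamma=n(C-\delta),\qquad Q=q^n.
$$

For every input $\mathbf x$, the variable $\log(W^n(\mathbf Y|\mathbf x)/Q(\mathbf Y))$ is a sum of $n$ i.i.d. bounded terms with mean $C$ and variance $\nu$. Lemma 5 gives

$$
\log\frac1p\le(1+o(1))\frac{n\delta^2}{2\nu}. \tag{8}
$$

Thus $\log(1/p)=o(n\rho)$. Also $N/S=1+o(\rho)$, because $S\rho\to\infty$. The bracket in (3) is therefore $(\lambda-1+o(1))n\rho$, which eventually exceeds 1. So $\varepsilon^*\ge p^T/(nC)$, and

$$
-\log\varepsilon^*\le(1+o(1))\frac{T\lambda^2n\rho^2}{2\nu}+\log(nC).
$$

Divide by $n\rho^2$, let $n\to\infty$ using (1), and then let $\lambda\downarrow1$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

### Removing symmetry

Symmetry was used only to find a law $Q$ satisfying (8), with $\delta=\lambda\rho$ and $\gamma=n(C-\delta)$. For a general channel we follow Hayashi [12]. Let $Q$ be the uniform mixture of $q^n$ and the laws $(PW)^n$, where $P$ ranges over the types (empirical distributions) of words in $\mathcal X^n$. The number $K$ of components is at most $1+(n+1)^{|\mathcal X|}$, so $\log K=o(n\delta)$.

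Fix $\mathbf x$ of type $P$, and let $L=\log(W^n(\mathbf Y|\mathbf x)/Q(\mathbf Y))$ with $\mathbf Y\sim W^n(\cdot|\mathbf x)$. We must bound $\Pr(L\le\gamma)$ from below.

*Case 1: $I(P,W)\le C-2\delta$.* Since $Q\ge(PW)^n/K$, for large $n$ we have

$$
\mathbb EL\le nI(P,W)+\log K\le\gamma-2.
$$

The variable $L+e^{-L}$ is positive and exceeds $L$, and $\mathbb Ee^{-L}\le1$. Markov's inequality gives $\Pr(L>\gamma)\le(\gamma-1)/\gamma$. Hence $\Pr(L\le\gamma)\ge1/(nC)=e^{-o(n\delta^2)}$.

*Case 2: $I(P,W)>C-2\delta$.* As $n\to\infty$, every limit point of such types achieves capacity. By compactness and continuity, $v(P)\ge\nu-o(1)$ uniformly over them. Since $Q\ge q^n/K$ and $D(W(\cdot|x)\|q)\le C$ for all $x$,

$$
L\le\log K+nC+Z,
$$

where $Z$ is the centred sum of the $n$ information densities and has variance $nv(P)$. Apply Lemma 5 with $v_0=\nu/2$ and with $\delta+(\log K)/n=(1+o(1))\delta$ in place of $\delta$. It gives

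$$
\Pr(L\le\gamma)\ge\exp\{-(1+o(1))\,n\delta^2/(2\nu)\}.
$$

Both bounds are uniform in $\mathbf x$, so (8) holds. The rest of the converse is unchanged.

### Removing the upper bound on $S$

This hypothesis was used only to absorb the factor $S$ in (5). In the proof of Proposition 4, let $f_{j,\ell}$ be the conditional probability of $F_{j,\ell}$ given all the labels. Then

$$
\max_k\varepsilon_k\le\sum_{\ell=T}^N\max_jf_{j,\ell}.
$$

Conditioning further on $G^{j-1}$ writes $f_{j,\ell}$ as an average of $M^{j-1}$ variables in $[0,1]$. These are independent, because they depend on the labels of disjoint subtrees. A variable in $[0,1]$ has variance at most its mean, so (6) gives $\operatorname{Var}f_{j,\ell}\le M^{1-j}a^\ell$. Therefore

$$
\mathbb E\max_jf_{j,\ell}
\le \mathbb Ef_{1,\ell}+a^\ell+\sum_{j\ge2}\mathbb E\,|f_{j,\ell}-\mathbb Ef_{j,\ell}|
\le2a^\ell+\frac{a^{\ell/2}}{\sqrt M-1}.
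$$

Summing over $\ell$ shows that, for every $S$,

$$
\varepsilon^*\le\frac{2a^T}{1-a}+\frac1{(1-\sqrt a)(\sqrt M-1)}.
$$

Take $a$ as in (7). The second term is $e^{-nC/2+o(n)}$, which is negligible compared with $a^T=e^{-o(n)}$. Thus $-\log\varepsilon^*\ge(1-o(1))\,Tn\rho^2/(2\nu)$ uniformly in $S$. This proves Theorem 2. ∎
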